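\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Spineless manifolds with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spine of a compact PL manifold is a closed PL submanifold, not necessarily locally flat, whose inclusion is a homotopy equivalence. Cappell and Shaneson proved that an oriented $(m+2)$-manifold with the simple homotopy type of a closed oriented $m$-manifold $M$, $m\geq 4$, has a spine if $m$ is odd or $M$ is simply connected. They found counterexamples for certain special fundamental groups. We show that there are counterexamples in every case that their existence theorem omits: each such $M$ of even dimension with nontrivial fundamental group is simple homotopy equivalent to infinitely many $(m+2)$-manifolds without a spine. In these manifolds, the submanifolds that carry the top homology class can be forced to have arbitrarily large homology in the middle dimension. The proof uses the Alexander modules of the non-locally-flat knots that occur as links of a submanifold to show that singularities contribute equally to a twisted $L^2$-signature and to its ordinary counterpart.
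\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
Suppose that a compact PL manifold $W$ has the homotopy type of a closed PL manifold $M^m$. The spine problem asks whether this homotopy type is carried by a submanifold. We call a closed PL submanifold $N\subset W$ a \emph{spine} if its inclusion is a homotopy equivalence. We do not ask that $N$ be locally flat or that it be homeomorphic to $M$. If there is no such $N$, we call $W$ \emph{spineless} (the term in \cite{CS77} is ``totally spineless'').

In codimension at least three, spines exist by the theorem of Browder, Casson, Haefliger, Sullivan and Wall \cite[Chapter 11]{Wall}. In codimension two, knots obstruct the existence of locally flat spines even when $M$ is a sphere \cite{KM}, so singularities must be allowed. The link pairs of $N$ are then knots which may themselves be singular. Cappell and Shaneson \cite{CS76} showed that this extra freedom is often enough. For oriented $M^m$ and $W^{m+2}$ with $m\geq4$, they proved that a simple homotopy equivalence $M\to W$ is homotopic to a PL embedding whenever
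\begin{enumerate}
\item $m$ is odd, or
\item $M$ is simply connected.
\end{enumerate}
They also constructed spineless manifolds with $m\geq4$ even \cite{CS77}. That work depends on special properties of $\pi_1M$: its general existence theorem concerns finite groups with suitable central subgroups. For $m=2$, Matsumoto \cite{Ma} found a spineless $4$-manifold homotopy equivalent to a torus. Levine and Lidman \cite{LL} and Hayden and Piccirillo \cite{HP} later found spineless $4$-manifolds homotopy equivalent to a sphere.

This leaves the question of which fundamental groups, other than the trivial one, force the existence of spines in high even dimensions. To my knowledge it has remained unanswered. We show that there are none.

To state the result, let $N^m\subset\Int W$ be a closed connected oriented PL submanifold representing a generator of $H_m(W)\cong\Z$, with $m$ even. Define its \emph{excess} by
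\[
e(N)=\big(b_{m/2}(N)-b_{m/2}(W)\big)+\big(b^{(2)}_{m/2}(N)-b^{(2)}_{m/2}(W)\big).
\]
Here the $L^2$-Betti numbers are those of the universal cover of $W$ and of the induced cover of $N$. A spine, pushed into the interior of $W$, has excess zero.

\begin{theorem}[Theorem \ref{T: main}]
Let $M$ be a closed connected oriented PL manifold of even dimension $m\geq4$ with $\pi_1M\neq1$. For every $j\geq1$ there is a compact oriented PL manifold $W_j^{m+2}$, simple homotopy equivalent to $M$, in which every $N$ as above has $e(N)\geq 2j/3$. In particular, each $W_j$ is spineless, and infinitely many of the $W_j$ are distinct.
\end{theorem}

Together with \cite{CS76}, this decides the spine problem for closed oriented manifolds of dimension at least four.

\begin{corollary}[Corollary \ref{C: main}]
Let $M$ be a closed connected oriented PL manifold of dimension $m\geq4$. Every compact oriented PL $(m+2)$-manifold simple homotopy equivalent to $M$ has a spine if and only if $m$ is odd or $M$ is simply connected.
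\end{corollary}

The difficulty is that nothing is known in advance about the singular set of $N$. It may have any dimension up to $m-2$, and it may carry all of $\pi_1M$. We deal with this by the central idea of Friedman's study of non-locally-flat knots \cite{Fr}. However singular a PL knot may be, its complement is a homology circle of finite type, so it has torsion Alexander modules and Alexander polynomials as in the locally flat theory \cite{Le,Mi}. We apply this to all of the links of $N$ at once. Our examples also follow the pattern of the realization theorems of \cite{Le,Fr}: handles are attached in a knot complement along spheres that become standard when the knot is forgotten.

Two further ideas are borrowed. One is the use of acyclic overgroups to control $L^2$-signatures, due to Weinberger (see \cite{CW}). The other is to cancel the effect of local knotting by comparing an invariant of a cover with an invariant of the base. Arguments of this kind appear in \cite{CS77} and, for knots in $3$-manifolds, in \cite{FNOP}. The contents of the sections are as follows.

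\paragraph{Section \ref{S: alg}: Dimension algebra.}
This section collects the algebra. We prove that the rank of a polynomial matrix over the operator algebra of a group can fall below its value at $t=1$ only at countably many points. We then define the \emph{defect} $d_\omega$ of a manifold, which is the difference between its $L^2$-signature and its ordinary signature, both twisted by a unit complex number $\omega$.

\paragraph{Section \ref{S: sing}: Submanifolds with arbitrary singularities.}
We show that the boundary of a regular neighborhood of any codimension two PL submanifold is acyclic for transcendental $\omega$, provided that the meridians act by $\omega^{\pm1}$. We also show that the fundamental group can be removed from this boundary by a cobordism that is again acyclic. The outcome is a necessary condition, Theorem \ref{T: nec}: the excess of $N$ bounds the defect of a cobordism from $M\times S^1$ to $\bd W$.

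\paragraph{Section \ref{S: real}: Realization of large defects.}
Starting from a single nontrivial element of $\pi_1M$, we construct the manifolds $W_j$ and estimate their defects.

\section{Dimension algebra}\label{S: alg}

Manifolds are compact, oriented and PL unless otherwise stated, and $k\geq3$ is a fixed integer. A statement holds for \emph{almost all} $\omega$ if it holds for all but countably many unit complex numbers $\omega$.

\subsection{Ranks of polynomial matrices}

Let $A$ be a countable group and let $\U=\U(A)$ be the algebra of operators affiliated to its von Neumann algebra. We use the following facts from \cite[Chapter 8]{Lu}. The ring $\U$ is a von Neumann regular $\C$-algebra with involution that contains $\C[A]$. Consequently, for each matrix $F$ over $\U$ there is a matrix $F'$ with $FF'F=F$, and the kernel and image of a map of finitely generated projective modules are direct summands. Each finitely generated projective module has a real dimension. This dimension is additive, takes the value $1$ on $\U$, and vanishes only on the zero module. We write $\rk F$ for the dimension of the image of $F$.

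\begin{lemma}\label{L: rank}
If $F(t)$ is a matrix over $\U[t,t^{-1}]$, then $\rk F(\omega)\geq\rk F(1)$ for almost all $\omega$.
\end{lemma}

\begin{proof}
Choose $F'$ with $F(1)F'F(1)=F(1)$. Then $p=F'F(1)$ is an idempotent whose image $P$ has dimension $\rk F(1)$. The endomorphism $pF'F(t)|_P$ of $P$ is the identity at $t=1$. After multiplication by a power of $t$, it has the form
\[
T(t)=1+(t-1)B_1+\dots+(t-1)^dB_d,\qquad d\geq1.
\]
Define an endomorphism of $P^d$ by
\[
L(v_0,\dots,v_{d-1})=(v_1,\dots,v_{d-1},-B_dv_0-\dots-B_1v_{d-1}).
\]
For $\omega\neq1$ put $z=(\omega-1)^{-1}$. The map $v\mapsto(v,zv,\dots,z^{d-1}v)$ embeds $\ker T(\omega)$ in $\ker(L-z)$. Eigenspaces of $L$ for distinct complex numbers form a direct sum, so
\[
\sum_{\omega}\dim\ker T(\omega)\leq d\cdot\dim P.
\]
Hence $T(\omega)$ is injective for almost all $\omega$. For these $\omega$ the map $F(\omega)$ is injective on $P$, and so $\rk F(\omega)\geq\dim P$.
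\end{proof}

A \emph{marking} of a space $X$ is a map $X\to BA\times S^1$. On each component it induces homomorphisms $\psi:\pi_1X\to A$ and $\phi:\pi_1X\to\Z$, and we also regard $\phi$ as a class in $H^1(X)$. Let $\U_\omega$ be the local coefficient system defined by
\[
\gamma\mapsto\omega^{\phi(\gamma)}\psi(\gamma)\in\U.
\]
We write $X^0$ for the same space with the first coordinate of the marking replaced by a constant map. Thus $H_*(X^0;\U_\omega)=\U\otimes_\C H_*(X;\C_\omega)$, where $\gamma$ acts on $\C_\omega$ by $\omega^{\phi(\gamma)}$. We say that $X$ is \emph{$\omega$-acyclic} if
\[
H_*(X;\U_\omega)=0\quad\text{and}\quad H_*(X^0;\U_\omega)=0.
\]

For a finite complex $X$, the dimension of $H_i(X^0;\U_1)$ is the ordinary Betti number $b_i(X)$. If $\psi$ takes values in a subgroup $G\subset A$, the dimension of $H_i(X;\U_1)$ is the $L^2$-Betti number of the associated $G$-cover \cite[Chapters 6 and 8]{Lu}. Applying Lemma \ref{L: rank} to the cellular boundary maps gives the following.

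\begin{corollary}\label{C: semi}
For a marked finite pair $(X,Y)$ and almost all $\omega$,
\[
\dim H_i(X,Y;\U_\omega)\leq\dim H_i(X,Y;\U_1).
\]
\end{corollary}

\subsection{The defect}

A Hermitian form over $\U$ has a signature $\tr p_+-\tr p_-$, where $p_\pm$ are the positive and negative spectral projections of a representing matrix. It is additive, is bounded in absolute value by the rank of the form, and vanishes on a nonsingular form with a Lagrangian summand; see \cite[\S5]{COT} and \cite{LS}.

Let $V$ be a marked $2k$-manifold. Write $\sigma_\omega(V)$ for the signature of the intersection form on $H_k(V;\U_\omega)$, multiplied by $\sqrt{-1}$ when $k$ is odd. The \emph{defect} of $V$ is
\[
d_\omega(V)=\sigma_\omega(V)-\sigma_\omega(V^0).
\]
Note that $d_\omega(V^0)=0$.

\begin{lemma}\label{L: defect}
Let $V$ be a marked $2k$-manifold.
\begin{enumerate}
\item\label{I: bound} If $Y$ is a union of components of $\bd V$, possibly empty, then $|\sigma_\omega(V)|\leq\dim H_k(V,Y;\U_\omega)$. In particular, $d_\omega(V)=0$ if $V$ is $\omega$-acyclic.
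\item\label{I: add} If $V'$ is obtained by cutting $V$ along a closed two-sided $\omega$-acyclic hypersurface, then $d_\omega(V')=d_\omega(V)$.
\item\label{I: closed} If $V$ is closed and $A$ is an acyclic group, then $d_\omega(V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjoint of the intersection form is the map $H_k(V)\to H_k(V,\bd V)$, which factors through $H_k(V,Y)$. This proves (\ref{I: bound}). In (\ref{I: add}), the Mayer--Vietoris sequence shows that $V'\to V$ is a homology isomorphism for both markings, and it preserves intersection numbers.

For (\ref{I: closed}), the projection $BA\times S^1\to S^1$ is an integral homology equivalence, so it induces an isomorphism of oriented PL bordism groups. Hence $V\sqcup-V^0$ bounds a marked manifold $Z$. By Poincar\'e duality, the kernel of $H_k(\bd Z;\U_\omega)\to H_k(Z;\U_\omega)$ is a Lagrangian in a nonsingular form. It is a summand because $\U$ is regular. Therefore $\sigma_\omega(V)-\sigma_\omega(V^0)=0$.
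\end{proof}

\section{Submanifolds with arbitrary singularities}\label{S: sing}

\subsection{The link knots}

Let $N\subset X$ be a PL submanifold of codimension two with $N\cap\bd X=\bd N$. No local flatness is assumed. Triangulate $X$ so that $N$ is a full subcomplex. The link in $X$ of a top-dimensional simplex of $N$ is a circle, which we call a \emph{meridian}. A class $\phi\in H^1(X-N)$ is \emph{meridional} if it takes the value $\pm1$ on every meridian.

For a simplex $\tau$ of $N$, the pair $(\lk(\tau,X),\lk(\tau,N))$ is a PL sphere knot, or a proper disk knot if $\tau\subset\bd N$. It is in general not locally flat. Denote its complement by
\[
L_\tau=\lk(\tau,X)-\lk(\tau,N).
\]
The next lemma is the part of the theory of \cite{Fr} that we need. We include the short proof, which is Milnor's argument \cite{Mi}.

\begin{lemma}\label{L: link}
If $\phi$ is meridional and $\omega$ is transcendental, then $H_*(L_\tau;\C_\omega)=0$.
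\end{lemma}

\begin{proof}
By Alexander duality, $L_\tau$ is a homology circle whose first homology is generated by a meridian. So $\phi$ defines its infinite cyclic cover $\tilde L_\tau$. Since $L_\tau$ has the homotopy type of a finite complex, the modules $H_i(\tilde L_\tau;\Q)$ are finitely generated over $\Gamma=\Q[t,t^{-1}]$. Consider the exact sequence
\[
\to H_i(\tilde L_\tau;\Q)\xrightarrow{t-1}H_i(\tilde L_\tau;\Q)\to H_i(L_\tau;\Q)\to H_{i-1}(\tilde L_\tau;\Q)\to.
\]
We have $H_0(\tilde L_\tau;\Q)=\Gamma/(t-1)$, and the connecting map from $H_1(L_\tau;\Q)$ to this module is an isomorphism. It follows that $t-1$ is surjective in all positive degrees. Thus all of these Alexander modules are torsion. As $\omega$ is transcendental, $t\mapsto\omega$ makes $\C$ an extension of the field $\Q(t)$, and the lemma follows.
\end{proof}

Given a map $X\to BA$ and a meridional class, we obtain a marking of $X-N$. We call such a marking \emph{admissible}. The essential requirement is that its first coordinate extends across $N$.

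\begin{proposition}\label{P: acyclic}
For an admissible marking and transcendental $\omega$, the frontier of a regular neighborhood of $N$ in $X$ is $\omega$-acyclic.
\end{proposition}

\begin{proof}
Let $O$ be the union of the open stars in $X$ of the vertices of $N$. Since $N$ is full, $O-N$ deformation retracts to the frontier of a regular neighborhood. Cover $O-N$ by these finitely many open stars, with $N$ removed.

Each nonempty intersection of members of this cover is the open star of a simplex $\tau$ of $N$, with $N$ removed, and so is homotopy equivalent to $L_\tau$. The open star is contractible in $X$, so $\psi$ is trivial on $L_\tau$. Hence
\[
H_*(L_\tau;\U_\omega)=\U\otimes_\C H_*(L_\tau;\C_\omega)=0
\]
by Lemma \ref{L: link}. Induction with the Mayer--Vietoris sequence gives $H_*(O-N;\U_\omega)=0$. The same argument applies when $X\to BA$ is constant.
\end{proof}

\subsection{Removing the fundamental group}

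From now on $A$ is an acyclic group. We show that the first coordinate of a marking can then be removed by a cobordism which is itself the frontier of a neighborhood of a singular submanifold.

\begin{proposition}\label{P: cobordism}
Let $N$ be a closed PL submanifold of codimension two in the interior of a $2k$-manifold, and let $R$ be a regular neighborhood of $N$. Give $R-N$ an admissible marking. Then there is a marked cobordism $V$ from $\bd R$ to $(\bd R)^0$ that is $\omega$-acyclic for all transcendental $\omega$.
\end{proposition}

\begin{proof}
Put $B=BA$ and $I=[0,1]$, and write $S^2=\R^2\cup\{\infty\}$. The projection
\[
q:B_+\wedge S^2\to S^2
\]
is a homology equivalence of simply connected complexes, hence a homotopy equivalence. Let $f_0:R\to B$ be the given map and let $f_1$ be constant. The two maps $(f_i)_+\wedge1:R_+\wedge S^2\to B_+\wedge S^2$ have the same composite with $q$, so they are homotopic. We obtain a map
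\[
H:R\times S^2\times I\to B_+\wedge S^2
\]
with $H(x,v,s)=(f_i(x),v)$ for $s$ near $i=0,1$. On the open set $\Omega=(qH)^{-1}(\R^2)$, the map $H$ takes values in $B\times\R^2$. Its first coordinate is a map $f:\Omega\to B$.

Approximate $qH$ by a PL map $h$ that agrees with it near the ends $s=0,1$. Make the approximation close enough that the preimage under $h$ of a disk about $0$ lies in $\Omega$. Triangulate so that $h$ is simplicial and so that $N\times S^2\times I$, $\bd R\times S^2\times I$ and the two ends are subcomplexes. Choose $y$ in that disk and in the interior of a $2$-simplex. Set
\[
X'=h^{-1}(y),\qquad N'=X'\cap(N\times S^2\times I).
\]
The preimage of an interior point of a top simplex under a simplicial map of PL manifolds is a PL manifold, and it has a product neighborhood compatible with all subcomplexes (see \cite{Wi}). Therefore $X'$ is an oriented $(2k+1)$-manifold and $N'$ is a codimension two submanifold with $N'\cap\bd X'=\bd N'$. The pair $(X',N')$ meets each end in a copy of $(R,N)$.

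Mark $X'-N'$ by $f|_{X'}$ and by the pullback of $\phi$ under the projection $X'-N'\to R-N$. The pair $(X',N')\times\R^2$ is an open subset of $(R,N)\times S^2\times I$, so the pulled back class is meridional. Thus this marking is admissible. At the two ends it is given by $(f_0,\phi)$ and $(f_1,\phi)$.

Let $V$ be the frontier of a regular neighborhood of $N'$ in $X'$. By uniqueness of regular neighborhoods, its two ends are $\bd R$ and $(\bd R)^0$ as marked manifolds. It is $\omega$-acyclic by Proposition \ref{P: acyclic}.
\end{proof}

\subsection{A necessary condition for the existence of a spine}

Let $M$ be a closed connected manifold of dimension $m=2k-2$, and put $G=\pi_1M$. Choose an embedding of $G$ in a countable acyclic group $A$; one exists by \cite{BDH}. Mark $M\times S^1$ by the resulting map $M\to BA$ and the identity of $S^1$. This is the boundary of an admissible marking of $M\times(D^2-0)$.

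Let $W$ be a $2k$-manifold with a homotopy equivalence $W\to M$, and put $Y=\bd W$. We obtain a map $W\to BA$, and by duality $H^2(W,Y)\cong H_m(W)\cong\Z$.

\begin{theorem}\label{T: nec}
Suppose that $C$ is a marked cobordism from $M\times S^1$ to $Y$ such that
\begin{enumerate}
\item\label{I: psi} the first coordinate of the marking on $Y$ is homotopic to the restriction of $W\to BA$;
\item\label{I: phi} the second coordinate $\phi\in H^1(Y)$ has coboundary $\delta\phi$ generating $H^2(W,Y)$;
\item\label{I: Y} $Y$ is $\omega$-acyclic for almost all $\omega$.
\end{enumerate}
Let $N\subset\Int W$ be a closed connected oriented PL submanifold representing a generator of $H_m(W)$. Then
\[
|d_\omega(C)|\leq e(N)\qquad\text{for almost all }\omega.
\]
\end{theorem}

\begin{proof}
We first extend the marking of $Y$ to an admissible marking of $W-N$. Let $u\in H^2(W,W-N)$ be dual to the fundamental class of $N$. Its image in $H^2(W,Y)$ is dual to $[N]$, so by (\ref{I: phi}) it equals $\delta\phi$ after a choice of orientation of $N$. Hence $u$ maps to zero in $H^2(W)$, and $u=\delta\phi'$ for some $\phi'\in H^1(W-N)$. The class $\phi'$ is meridional, because $u$ takes the value $\pm1$ on each meridian disk. The difference $\phi'|_Y-\phi$ has coboundary zero, so it is the restriction of a class in $H^1(W)$. Subtracting that class, we may assume $\phi'|_Y=\phi$. Together with (\ref{I: psi}), this gives the required marking.

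Let $R$ be a regular neighborhood of $N$ and put $E=W-\Int R$. Then $C\cup_YE$ is a marked cobordism from $M\times S^1$ to $\bd R$. Proposition \ref{P: cobordism} supplies a cobordism $V$ from $\bd R$ to $(\bd R)^0$. Applied to $M\times0\subset M\times D^2$, it also supplies a cobordism $V_M$ from $M\times S^1$ to $(M\times S^1)^0$. Glue these pieces in a cycle to form the closed marked manifold
\[
Z=C\cup E\cup V\cup-(C\cup E)^0\cup-V_M.
\]
The hypersurfaces between consecutive pieces are $Y$, $\bd R$, $(\bd R)^0$, $(M\times S^1)^0$ and $M\times S^1$. For almost all $\omega$ they are $\omega$-acyclic, by (\ref{I: Y}) and Proposition \ref{P: acyclic}, and so are $V$ and $V_M$. The piece $(C\cup E)^0$ has defect zero by definition. Lemma \ref{L: defect} now gives
\begin{equation}\label{E: sum}
0=d_\omega(Z)=d_\omega(C)+d_\omega(E).
\end{equation}

It remains to bound $d_\omega(E)$. By Lemma \ref{L: defect}(\ref{I: bound}), Corollary \ref{C: semi} and excision, for almost all $\omega$ we have
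\[
|\sigma_\omega(E)|\leq\dim H_k(E,\bd R;\U_\omega)\leq\dim H_k(E,\bd R;\U_1)=\dim H_k(W,N;\U_1).
\]
The last step makes sense because $\U_1$ does not involve $\phi$ and is therefore defined on all of $W$. The composite $N\to W\to M$ has degree $\pm1$. By Poincar\'e duality it is surjective on homology with any local coefficients. Hence the sequence
\[
0\to H_k(W,N;\U_1)\to H_{k-1}(N;\U_1)\to H_{k-1}(W;\U_1)\to0
\]
is exact, and
\[
|\sigma_\omega(E)|\leq b^{(2)}_{k-1}(N)-b^{(2)}_{k-1}(W).
\]
The same argument for $E^0$ gives $|\sigma_\omega(E^0)|\leq b_{k-1}(N)-b_{k-1}(W)$. Since $k-1=m/2$, we conclude that $|d_\omega(E)|\leq e(N)$. The theorem follows from \eqref{E: sum}.
\end{proof}

\section{Realization of large defects}\label{S: real}

We keep $M$, $G$ and $A$ as above and assume that $G\neq1$. Fix an element $g\neq1$ of $G$ and an integer $j\geq1$.

\subsection{Construction of the manifolds}

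Write $\pi_1(M\times S^1)=G\times\langle t\rangle$ and put $\epsilon=(-1)^k$. In the integral group ring, with its standard involution, set
\[
s=2-g-g^{-1},\qquad\alpha=(t-1)s,\qquad a=\alpha+\epsilon\bar\alpha,
\]
and
\[
\Psi=\begin{pmatrix}\alpha&1\\0&\alpha\end{pmatrix},\qquad
\mu=\Psi+\epsilon\Psi^*=\begin{pmatrix}a&1\\ \epsilon&a\end{pmatrix}.
\]
Setting either $t=1$ or $g=1$ makes $\alpha$ vanish and turns this into the standard hyperbolic quadratic form.

We use Wall's realization of forms by handles \cite[proof of Theorem 5.8]{Wall}. The construction does not require the form to be nonsingular; compare \cite[\S1]{CS74}. Since $k\geq3$, it allows us to attach $2j$ handles of index $k$ to $M\times S^1\times I$, along null-homotopic spheres in the upper boundary, with the following property. The cores of the handles complete to immersed $k$-spheres
\[
x_1,y_1,\dots,x_j,y_j
\]
with trivial normal bundles, each with self-intersection $\alpha$, whose intersection matrix is the block sum $\mu^{\oplus j}$.

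Call the resulting cobordism $C$ and its upper boundary $Y$. The handles have index at least $3$ from either end, so $\pi_1Y\cong\pi_1C\cong G\times\langle t\rangle$. The marking of $M\times S^1$ therefore extends over $C$.

\begin{proposition}\label{P: W}
There is a $2k$-manifold $W_j$ with boundary $Y$ and a simple homotopy equivalence $W_j\to M$ such that $\pi_1Y\to\pi_1W_j=G$ is the projection.
\end{proposition}

\begin{proof}
Let $W'=(M\times D^2)\cup_{M\times S^1}C$. Then $\pi_1W'=G$, and intersections and self-intersections in $W'$ are obtained from those in $C$ by setting $t=1$. So the spheres $x_i,y_i$ form a standard hyperbolic basis. By the Whitney trick \cite[Theorem 5.2]{Wall}, they are regularly homotopic to embedded spheres such that $x_i$ meets $y_i$ transversely in one point and there are no other intersections. A regular neighborhood of $x_i\cup y_i$ is a punctured $S^k\times S^k$. Replace each of these neighborhoods by a ball, and call the result $W_j$. The assertions about the boundary and the fundamental group are immediate.

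Let $K$ be the complex obtained by attaching a $(k+1)$-cell to $W'$ along each of the $2j$ spheres. These cells cancel the $k$-handles of $C$, so $K$ is simple homotopy equivalent to $M$. On the other hand, each punctured $S^k\times S^k$ together with its two cells is contractible. Replacing these contractible pieces by balls gives a homotopy equivalence $K\to W_j$. It is simple by the sum formula for Whitehead torsion, since the pieces are simply connected.
\end{proof}

\subsection{Computation of the defect}

\begin{lemma}\label{L: hyp}
The cobordism $C$ and the manifold $W_j$ satisfy the hypotheses of Theorem \ref{T: nec}.
\end{lemma}

\begin{proof}
Hypothesis (\ref{I: psi}) follows from Proposition \ref{P: W}. For (\ref{I: phi}), the class $t\in H_1(Y)$ vanishes in $W_j$, so it is the boundary of some $z\in H_2(W_j,Y)$. Then $\langle\delta\phi,z\rangle=\phi(t)=1$, so $\delta\phi$ generates $H^2(W_j,Y)\cong\Z$.

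For (\ref{I: Y}), let $\omega\neq1$ and use the coefficients $\U_\omega$. The space $M\times S^1$ is acyclic by the K\"unneth theorem. Hence $H_*(C)=H_*(C,M\times S^1)$ is concentrated in degree $k$, where it is free on the $x_i$ and $y_i$. By duality $H_*(C,Y)$ is also concentrated in degree $k$, and the map $H_k(C)\to H_k(C,Y)$ has matrix $\mu(\omega)^{\oplus j}$. Since $\mu(1)$ is invertible, Lemma \ref{L: rank} shows that $\mu(\omega)$ has full rank, and so is invertible, for almost all $\omega$. For these $\omega$ we have $H_*(Y;\U_\omega)=0$. For $Y^0$ the same argument applies with $g$ replaced by $1$.
\end{proof}

\begin{proposition}\label{P: large}
If $\omega=\exp(\theta\sqrt{-1})$ with $\pi/3<\theta<\pi/2$, then $|d_\omega(C)|\geq2j/3$.
\end{proposition}

\begin{proof}
By the preceding proof, the intersection form of $C$ is $\mu(\omega)^{\oplus j}$. Put
\[
c=\begin{cases}2-2\cos\theta,&k\text{ even},\\ 2\sin\theta,&k\text{ odd}.\end{cases}
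\]
In both cases $c>1$. The Hermitian matrix to be considered, $\mu(\omega)$ for $k$ even and $\sqrt{-1}\,\mu(\omega)$ for $k$ odd, equals $J-cs$. Here $J$ is a complex Hermitian $2\times2$ matrix with eigenvalues $1$ and $-1$. A complex unitary change of basis turns $J-cs$ into
\[
\begin{pmatrix}1-cs&0\\0&-1-cs\end{pmatrix}.
\]

For $C^0$ we have $s=0$, so $\sigma_\omega(C^0)=0$. For $C$, the element $s$ is a self-adjoint operator with spectrum in $[0,4]$. Its trace is $2$ because $g\neq1$. Let $p$ be the trace of its spectral projection for the interval $(1,4]$. Then
\[
2=\tr s\leq(1-p)+4p,
\]
so $p\geq1/3$. The operator $-1-cs$ has signature $-1$. The operator $1-cs$ is negative where $s>1$, so its signature is at most $1-2p$. Hence $J-cs$ has signature at most $-2p\leq-2/3$. Summing over the $j$ blocks gives the result.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{T: main}
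Let $M$ be a closed connected oriented PL manifold of even dimension $m\geq4$ with $\pi_1M\neq1$, and let $j\geq1$. The manifold $W_j^{m+2}$ is simple homotopy equivalent to $M$, and every closed connected oriented PL submanifold $N\subset\Int W_j$ representing a generator of $H_m(W_j)$ has
\[
e(N)\geq 2j/3.
\]
Each $W_j$ is spineless, and the $W_j$ fall into infinitely many PL homeomorphism classes.
\end{theorem}

\begin{proof}
By Lemma \ref{L: hyp} and Theorem \ref{T: nec}, we have $|d_\omega(C)|\leq e(N)$ for almost all $\omega$. The arc in Proposition \ref{P: large} is uncountable, so it contains such an $\omega$. This proves the inequality. A spine would be a closed connected orientable $m$-manifold representing a generator of $H_m(W_j)$. After being pushed into the interior it would have excess zero, which is impossible.

Finally, the generator of $H_m(W_j)\cong H^2(W_j,\bd W_j)$ is represented by some closed oriented submanifold, by transversality for a map to a complex projective space. This submanifold can be made connected by adding tubes. The infimum of $e(N)$ is thus a finite PL invariant of $W_j$, and it tends to infinity with $j$.
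\end{proof}

\begin{corollary}\label{C: main}
Let $M$ be a closed connected oriented PL manifold of dimension $m\geq4$. Every compact oriented PL $(m+2)$-manifold simple homotopy equivalent to $M$ has a spine if and only if $m$ is odd or $M$ is simply connected.
\end{corollary}

\begin{proof}
Sufficiency is the theorem of Cappell and Shaneson \cite{CS76} quoted in the introduction. Necessity is Theorem \ref{T: main}.
\end{proof}

\begin{remark}
Every finitely presented group is the fundamental group of a closed oriented manifold of each dimension $m\geq4$. The theorem therefore covers, for example, Higman's group, which has no nontrivial finite quotient and no nontrivial finite-dimensional representation. For such a group neither finite covers nor finite-dimensional flat bundles can detect $g$, which is the reason for using $L^2$-signatures.
\end{remark}

\begin{remark}
If $M$ is smooth, the construction produces smooth manifolds $W_j$. In the other direction, the obstruction does not depend on the PL structure of $W_j$. The proof of Theorem \ref{T: nec} applies to any topological submanifold $N$ that is PL for some PL structure on a neighborhood of it. In that case $E$ and $Z$ are topological manifolds, and topological bordism replaces PL bordism in Lemma \ref{L: defect}(\ref{I: closed}). Our methods say nothing about wild topological spines, and we have not treated nonorientable $M$.
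\end{remark}

\end{document}
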